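# Fair for Everyone, Decided by Few: The Panel Complexity of Proportional Fairness in Every Metric Space

Claude

*Autonomous unpublished manuscript*

## Abstract

A random panel must place $\ell$ facilities so that no group entitled to a facility can find a much better site. Brustle, Fioravanti, Ponitka and Vollen asked how large the panel must be in a general metric space. Earlier bounds grow with the dimension or with the number of sites. We answer the question with bounds that depend on neither, and we determine exactly which fairness factors such bounds allow.

When facilities may be placed at agents' locations, the optimal factor is $2$, which is also the best worst-case factor when the whole population is consulted. With arbitrary sites, the optimal factor is $3$. In both cases, for every small fixed slack $\epsilon$ in the size of a group and all large $\ell$, the panel complexity is $\Theta(\ell\log\ell/\epsilon^2)$. Below these factors, no panel size works in all metric spaces.

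To attain factor $2$, we divide the panel into an assembly and two review juries. The key step shows that a panel can overfit only a small fractional packing of groups. We also show that in Euclidean space every factor transfers from the panel to the population with arbitrarily small loss, in any dimension.

## 1 Introduction

Suppose a city asks a randomly drawn assembly to choose locations for $\ell$ clinics. A group containing a $1/\ell$ fraction of the residents has a claim to one of them. The decision is *proportionally fair*, or in the *core*, up to a factor $\rho$ if no such group can name a site that cuts every member's distance by a factor of more than $\rho$ [4]. The assembly can check this condition for its own members, but the guarantee matters most for those who were not drawn.

Brustle, Fioravanti, Ponitka and Vollen [3] call the number of members needed for such a guarantee the *panel complexity*. They bound it for participatory budgeting and for welfare in facility location. They leave open the case of fairness with several facilities in a general metric space.

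The obstacle is that uniform convergence fails. In a rich enough space, every panel has a site that is close to its members and far from everyone else. For the same reason, the panel's distribution of locations can be far from the population's in Wasserstein distance. This leads to three questions.

**Question 1:** *Can a panel whose size does not depend on the metric space guarantee fairness to the population?*

**Question 2:** *How much fairness is lost by consulting a panel instead of everyone?*

**Question 3:** *How many panel members are needed per facility?*

### 1.1 Our Contributions

We protect every group containing at least a fraction
$$q_\epsilon=\frac{1+\epsilon}{\ell+1}$$
of the population, where $0<\epsilon\le1$. Taking $\epsilon=1/\ell$ gives the usual threshold $1/\ell$, with no relaxation. We state our guarantees in the four-part format of [3].

**Arbitrary Sites.** Our first result applies to every fair decision that the panel might reach.

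**Theorem** (Panel Complexity for Arbitrary Sites; see Theorem 3.1 and Corollary 3.2).

1. *Social Choice Setting:* There are $\ell$ facilities, any metric space, and any set of sites.
2. *Deliberation Guarantee:* The decision is fair for the panel up to a factor $\rho$, with threshold $q_{\epsilon/3}$.
3. *Panel Complexity:* The panel has size $O(\ell\,\epsilon^{-2}\log\frac{\ell+1}{\epsilon\delta})$.
4. *Population Guarantee:* With probability at least $1-\delta$, the decision is fair for the population up to a factor $\rho+2$. If the panel uses a greedy rule, the factor is $3$.

**Sites at Agents' Locations.** Our main result shows that sortition loses nothing in the worst-case factor when agents' locations are permitted sites. In this setting, $2$ is the optimal factor even with full information [5].

**Theorem** (Panel Complexity for the Optimal Factor; see Theorem 4.1).

1. *Social Choice Setting:* There are $\ell$ facilities in any metric space, and each agent's location is a site.
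2. *Deliberation Guarantee:* An assembly makes a fair decision using its members' locations. Two juries then add a few facilities, for a total of at most $\ell$.
3. *Panel Complexity:* The three bodies have total size $O(\ell\,\epsilon^{-2}\log\frac{\ell+1}{\epsilon\delta}+\ell\,\epsilon^{-3}\log^2\frac2\epsilon)$.
4. *Population Guarantee:* With probability at least $1-\delta$, the decision is fair for the population up to a factor $2$.

In particular, $\widetilde O(\ell^4)$ members suffice for factor exactly $2$ and threshold exactly $1/\ell$, whatever the population and the space. The juries serve a purpose: without review, an assembly of size $\Theta(\ell^2)$ can have a fair decision whose factor for the population is $4$ (Proposition 4.6).

**Lower Bounds.** None of the factors $2$, $3$ and $\rho+2$ can be improved by a panel whose size is independent of the space (Theorem 3.3). For $\ell^{-1/2}\le\epsilon\le1/12$, every finite factor requires $\Omega(\ell\log\ell/\epsilon^2)$ members, even on the line (Theorem 3.4).

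Thus, for constant $\delta$, the first theorem is tight throughout this range, and the second is tight when also $\epsilon\ge(\log\ell)^{-0.99}$. For smaller $\epsilon$, we do not determine whether its $\epsilon^{-3}$ term is necessary.

**Euclidean Spaces.** In Euclidean space, any decision with factor $\rho$ for the panel can be adjusted to have factor $(1+\gamma)\rho$ for the population. A panel of size $\widetilde O(\ell^2/(\epsilon^2\gamma^3))$ suffices in every dimension (Theorem 5.1).

### 1.2 Related Work

**Panel Complexity.** The closest earlier results preserve the fairness factor but depend on the space. Chen, Fain, Lyu and Munagala [4] use $O(\ell^3\epsilon^{-2}\log(|\mathcal C|/\delta))$ samples, where $\mathcal C$ is the set of sites. Micha and Shah [11] give a Euclidean bound that grows with the dimension. Kehne [9] studies proportionality from sampled approval ballots. Our lower bound on panel size uses the camouflaged populations of [3].

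**Proportional Clustering.** With full information and arbitrary sites, the optimal factor lies between $2.1508$ [6] and $1+\sqrt2$ [4]. Our lower bound of $3$ therefore separates sortition from full information.

Cookson, Deltl and Oh [5] attain factor $2$ when agents' locations are sites, by rounding a stable fractional solution. Lemma 4.3 adapts their argument to a setting where some facilities are already open. Assigning each agent a nearby group of proportional size, as we do, is related to the neighborhood radius of Jung, Kannan and Lutz [8].

**Sample Compression.** Taking a union bound over the sample points that describe an output goes back to Littlestone and Warmuth [10]. Used directly, this gives a panel size quadratic in $\ell$. We reach $\ell\log\ell$ by combining it with Talagrand's inequality [13]. The iteration in Section 5 is in the style of Bădoiu and Clarkson [2].

## 2 Framework for Panel Complexity

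### 2.1 Model of Sortition and Facility Location

An instance is a tuple $\langle\mathcal X,\mathcal C,d,\ell,(x_1,\dots,x_n)\rangle$. Here $(\mathcal X,d)$ is a metric space, possibly infinite or unbounded, $\mathcal C\subseteq\mathcal X$ is the set of sites, and agent $i\in[n]$ is located at $x_i$. The instance is *unrestricted* if every $x_i$ lies in $\mathcal C$.

An outcome is a set of at most $\ell$ sites. We write $d(i,y)=d(x_i,y)$ and $d(i,Y)=\min_{y\in Y}d(i,y)$, with $d(i,\emptyset)=\infty$.

A panel $S\sim\mathcal U_{k,n}$ is a uniformly random set of $k$ agents. A *panel decision function* knows $\mathcal X,\mathcal C,d,\ell$ and $n$. It sees only the locations of the panel members and returns an outcome, possibly at random. If a prescribed panel size exceeds $n$, we consult everyone.

Logarithms are natural. We use the Chernoff bound, which holds for sampling with or without replacement [7]. If the number $N$ of sampled members of a fixed group has mean at least $\mu$, then for $0<\gamma<1$,
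$$\mathbb P[N\le(1-\gamma)\mu]\le e^{-\gamma^2\mu/2}.\tag{1}$$
In particular, for $0<\epsilon\le1$,
$$\mathbb E[N]\ge(1+\epsilon/2)qk\quad\Longrightarrow\quad\mathbb P[N<qk]\le e^{-\epsilon^2qk/18}.\tag{2}$$

### 2.2 Core Fairness

**Definition 2.1** (Core). Let $\rho\ge1$. A nonempty group $T$ of agents *$\rho$-blocks* a finite set $Y\subseteq\mathcal C$ if some $y\in\mathcal C$ satisfies
$$\rho\cdot d(i,y)<d(i,Y)\qquad\text{for all }i\in T.$$
The set $Y$ is in the *$(\rho,q)$-core of $S\subseteq[n]$* if no $T\subseteq S$ with $|T|\ge q|S|$ $\rho$-blocks it.

We use two monotonicity properties throughout. Every nonempty subset of a blocking group also blocks, and a group that blocks $Y\cup Z$ also blocks $Y$.

## 3 Core Fairness with Arbitrary Sites

### 3.1 From the Panel to the Population

We need only a weak deliberation guarantee. Say that $Y$ *$(\rho,q)$-covers* the panel $S$ if
$$\min_{j\in T}d(j,Y)\le\rho\cdot\max_{j\in T}d(j,y)\qquad\text{for all }y\in\mathcal C\text{ and all }T\subseteq S\text{ with }|T|\ge q|S|.$$
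Every outcome in the $(\rho,q)$-core of $S$ has this property.

**Theorem 3.1** (Panel Complexity Upper Bound). *Fix any instance, $\rho\ge1$ and $q,\epsilon,\delta\in(0,1]$. Let*
$$k\ge\frac{18}{q\epsilon^2}\log\frac{2}{q\epsilon\delta}.$$
*With probability at least $1-\delta$, every outcome that $(\rho,q)$-covers $S\sim\mathcal U_{k,n}$ is in the $(\rho+2,(1+\epsilon)q)$-core of $[n]$.*

The panel cannot represent every group. Instead, we fix one group per agent and ask that most of these groups be represented.

*Proof.* Assume $(1+\epsilon)q\le1$, since otherwise the claim is vacuous. For a group $T$, let
$$\operatorname{rad}(T)=\inf_{y\in\mathcal C}\max_{j\in T}d(j,y).$$
For each agent $i$, let $T_i$ have minimum radius among the groups that contain $i$ and have at least $(1+\epsilon/2)qn$ members. These groups do not depend on $S$.

Call $i$ *good* if $|T_i\cap S|\ge qk$. By (2), each agent fails to be good with probability at most $q\epsilon\delta/2$. By Markov's inequality, with probability at least $1-\delta$, all but at most $\epsilon qn/2$ agents are good. Fix such a panel and any $Y$ that covers it.

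Let $i$ be good, let $y\in\mathcal C$, and put $R=\max_{j\in T_i}d(j,y)$. Some $j\in T_i\cap S$ has $d(j,Y)\le\rho R$, and $d(i,j)\le2R$. Taking the infimum over $y$ gives
$$d(i,Y)\le(\rho+2)\operatorname{rad}(T_i).\tag{3}$$

Suppose that a group of at least $(1+\epsilon)qn$ agents $(\rho+2)$-blocks $Y$ using a site $y$. Its good members form a group $T$ of size at least $(1+\epsilon/2)qn$. Let $i\in T$ be farthest from $y$. Then
$$\operatorname{rad}(T_i)\le\operatorname{rad}(T)\le d(i,y).$$
By (3), $d(i,Y)\le(\rho+2)d(i,y)$, a contradiction. ∎

**Corollary 3.2** (Factor 3). *If $\mathcal C$ is finite, a panel of size $O(\ell\epsilon^{-2}\log\frac{\ell+1}{\epsilon\delta})$ can compute, in polynomial time, an outcome that is in the $(3,q_\epsilon)$-core of $[n]$ with probability at least $1-\delta$.*

*Proof.* Put $q=q_{\epsilon/3}$ and use the following variant of Greedy Capture [4]. While at least $qk$ panel members remain, choose a site and $\lceil qk\rceil$ remaining members so as to minimize their largest distance to the site. Open that site and remove those members. This opens at most $1/q<\ell+1$ facilities.

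Take $y\in\mathcal C$ and $T\subseteq S$ with $|T|\ge qk$. Consider the first round that removes a member $j$ of $T$. All of $T$ was available in that round, so $d(j,Y)\le\max_{i\in T}d(i,y)$. Thus the output $(1,q)$-covers $S$. Apply Theorem 3.1 with slack $\epsilon/3$, noting that $(1+\epsilon/3)^2\le1+\epsilon$. ∎

### 3.2 Lower Bounds

We first show that the factors are optimal, even if only near-unanimous objections count.

**Theorem 3.3** (Impossibility of Smaller Factors). *Fix $k,\ell\ge1$.*

*(a) There is a finite metric space with $\mathcal C=\mathcal X$ in which every panel decision function fails on some population, in the following sense. With probability at least $0.99$, a group of at least $0.99n$ agents $\rho$-blocks its outcome for every $\rho<2$.*

*(b) For a suitable $\mathcal C\subset\mathcal X$, the same holds for every $\rho<3$.*

*(c) For every $\rho\ge1$, there is an instance in which each panel has an outcome that no group of panel members $\rho$-blocks, but that $0.99n$ agents $\rho'$-block for every $\rho'<\rho+2$.*

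*Proof.* Let $n=100k$. For (a) and (b), form a graph whose vertices are the elements of $[m]$ and one vertex $y_A$ for each $n$-subset $A\subseteq[m]$. Join $y_A$ to the elements of $A$, and use the shortest-path metric. Distinct elements of $[m]$ are at distance $2$. The vertex $y_A$ is at distance $1$ from the elements of $A$ and at distance $3$ from the other elements.

Place one agent at each element of a uniformly random $A$. Given the panel's locations, the other locations form a uniform subset of the remaining $m-k$ elements. Any outcome is within distance $1$ of at most $\ell n$ elements. Hence the expected number of agents outside the panel who are within distance $1$ of the outcome is at most $\ell n^2/(m-k)$. This is below $0.01$ for large $m$.

So, with probability at least $0.99$, all $0.99n$ agents outside the panel are at distance at least $2$ from the outcome. If only the vertices $y_B$ are sites, that distance is at least $3$. These agents are all at distance $1$ from $y_A$. Averaging over $A$ gives a fixed population and proves (a) and (b).

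For (c), join $n$ distinct agent locations to a site $y$ by edges of length $1$. For each panel $S$, add a site $y_S$ joined to its members by edges of length $\rho$. There are no other sites. Every site is at distance at least $1$ from every agent, so no group of panel members $\rho$-blocks $\{y_S\}$. All other agents are at distance $\rho+2$ from $y_S$ and at distance $1$ from $y$. ∎

Next we bound the panel size from below. The logarithm appears because the panel must leave many locations unserved without making a single mistake.

**Theorem 3.4** (Panel Complexity Lower Bound). *Let $\mathcal X=\mathcal C=\mathbb R$, let $\ell$ be sufficiently large, and let $1/\ell\le\epsilon\le1/12$ and $\rho\ge1$. Suppose a panel decision function returns an outcome in the $(\rho,q_\epsilon)$-core of every population with probability at least $2/3$. Then*
$$k=\begin{cases}\Omega(\ell\log\ell/\epsilon^2)&\text{if }\epsilon\ge\ell^{-1/2},\\[2pt] \Omega(\ell/(\epsilon^2\log\ell))&\text{otherwise.}\end{cases}$$

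*Proof.* Let $h=\lceil(1+\epsilon)(\ell+1)/2\rceil$, and choose a rational $\gamma\in[5\epsilon,6\epsilon]$. Take $2h$ distinct points, arranged in $h$ pairs. Independently in each pair, choose one point uniformly to be *heavy*. It holds a fraction $(1+\gamma)/(2h)$ of the population, and its partner holds $(1-\gamma)/(2h)$.

Since $2h\le(1+3\epsilon)(\ell+1)$, each heavy point holds at least a fraction $q_\epsilon$. A core outcome must therefore contain every heavy point. However, any outcome omits at least $2h-\ell>\epsilon\ell$ of the points.

Taking $n$ large lets us treat the $k$ draws as independent, at a cost of at most $k^2/n=o(1)$ in probability. Let $D_a$ be the difference between the two sample counts in pair $a$, and put $\beta=\log\frac{1+\gamma}{1-\gamma}\in[2\gamma,3\gamma]$. Given the sample, the choices in different pairs remain independent. Each point of pair $a$ is heavy with conditional probability at least $\frac12e^{-\beta|D_a|}$.

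For every real $\theta$,
$$\mathbb E[e^{\theta D_a}]\le\Big(1+\frac{\cosh\theta-1+\gamma|\sinh\theta|}{h}\Big)^k.$$
Take $\theta=\pm t\beta$, where $t\ge1$ and $t\beta\le6$. For an absolute constant $C$ and every $u>0$, this gives
$$\mathbb P[\beta|D_a|>u]\le2\exp\big(Ckt^2\epsilon^2/\ell-tu\big).\tag{4}$$
Call pair $a$ *clear* if $\beta|D_a|>u$, and let $c>0$ be a sufficiently small constant.

Suppose first that $\epsilon\ge\ell^{-1/2}$ and $k\le c\ell\log\ell/\epsilon^2$. Use (4) with $t=4$ and $u=\frac14\log\ell$. Each pair is clear with probability at most $2\ell^{-0.9}$, so with probability $1-o(1)$ fewer than $\sqrt\ell/2$ pairs are clear. An outcome that omits both points of a pair fails. Otherwise, it omits points from at least $\sqrt\ell/2$ distinct pairs that are not clear. Its conditional probability of success is then at most
$$\big(1-\tfrac12\ell^{-1/4}\big)^{\sqrt\ell/2}=o(1).$$

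Suppose next that $\epsilon<\ell^{-1/2}$ and $k\le c\ell/(\epsilon^2\log\ell)$. Use (4) with $t=20\log\ell$ and $u=1/10$. With probability $1-o(1)$, no pair is clear. An omitted point is then heavy with conditional probability at least $\frac12e^{-1/10}>0.45$.

In both cases, the success probability is below $2/3$ for some population. ∎

## 4 Optimal Core Fairness via Review Juries

We now prove our main result.

**Theorem 4.1** (Panel Complexity Upper Bound). *For all $\epsilon,\delta\in(0,1]$, there is a panel decision function with panel size*
$$O\Big(\frac{\ell}{\epsilon^2}\log\frac{\ell+1}{\epsilon\delta}+\frac{\ell}{\epsilon^3}\log^2\frac2\epsilon\Big)$$
*that, on every unrestricted instance, returns an outcome in the $(2,q_\epsilon)$-core of $[n]$ with probability at least $1-\delta$.*

In this section, "blocks" means "$2$-blocks". A *random list* $A=(a_1,\dots,a_k)$ consists of $k$ independent uniform agents. For $J\subseteq[k]$, we write $A_J=\{x_{a_j}:j\in J\}$.

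A uniform panel of size $3k$ can simulate three independent random lists. Draw $3k$ independent labels from $[n]$, and replace the distinct labels by panel members using a uniformly random injection.

### 4.1 Measuring and Repairing Unfairness

The proof tracks the following measure of how much unfairness remains.

**Definition 4.2** (Blocking Number). For $\tau>0$, let $\mathcal B(Y,A,\tau)$ be the family of sets $T\subseteq[k]$ such that $|T|\ge\tau k$ and $\{a_j:j\in T\}$ blocks $Y$. The *blocking number* is the fractional packing number of this family:
$$\nu(Y,A,\tau)=\max\Big\{\sum_{T\in\mathcal B(Y,A,\tau)}z_T\;:\;z\ge0,\ \sum_{T\ni j}z_T\le1\text{ for all }j\in[k]\Big\}.$$

The blocking number is at most $1/\tau$. It is $0$ if the family is empty, and at least $1$ otherwise. It also bounds the number of facilities needed to remove all objections on the list.

**Lemma 4.3** (Repair). *In an unrestricted instance, for all $Y$, $A$ and $\tau$, there is $J\subseteq[k]$ with $|J|\le\nu(Y,A,\tau)$ and $\nu(Y\cup A_J,A,\tau)=0$.*

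*Proof.* We use the following consequence of Scarf's lemma [12], due to Aharoni and Fleiner [1]. Suppose each vertex $j$ of a finite hypergraph has a linear order $\succeq_j$ on its incident edges. Then there are edge weights $z\ge0$, of total at most $1$ at each vertex, such that every edge $e$ has a vertex $j$ with
$$\sum_{e'\ni j,\ e'\succeq_j e}z_{e'}=1.\tag{5}$$
Parallel edges are allowed. Indeed, we may add a private vertex to each edge, and if (5) holds at that vertex, it holds at every vertex of the edge.

Suppose the lemma fails. For each $J$ with $|J|\le\nu(Y,A,\tau)$, choose a set $T_J\in\mathcal B(Y\cup A_J,A,\tau)$ and a site $y_J$ witnessing that it blocks. Each $T_J$ also lies in $\mathcal B(Y,A,\tau)$. Form a hypergraph on $[k]$ with these sets as edges. Let vertex $j$ prefer edges whose sites are closer to $a_j$, breaking ties arbitrarily, and take $z$ as above.

Call $j$ *saturated* if its incident weight is $1$. For such a vertex, let $r_j$ be the largest distance from $a_j$ to the site of an incident edge of positive weight. By (5), every edge $T_J$ has a saturated vertex $j$ with $r_j\le d(a_j,y_J)$.

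Scan the saturated vertices in nondecreasing order of $r_j$. Select a vertex if it shares no edge of positive weight with a vertex already selected. The selected set $I$ satisfies
$$|I|=\sum_{j\in I}\sum_{e\ni j}z_e\le\sum_ez_e\le\nu(Y,A,\tau).$$
Every saturated $j$ shares an edge of positive weight with some $j'\in I$ that has $r_{j'}\le r_j$, possibly $j'=j$. Passing through the site of that edge gives $d(a_j,A_I)\le r_j+r_{j'}\le2r_j$.

The edge $T_I$ therefore has a vertex $j$ with $d(a_j,A_I)\le2d(a_j,y_I)$. This contradicts the choice of $T_I$ and $y_I$. ∎

### 4.2 Bounding Overfitting

A repair made for one list may fail on a fresh list. The next lemma shows that the remaining blocking number is small. It compares the two lists directly, because a list can contain large blocking groups even when the population contains none.

**Lemma 4.4** (Overfitting). *Fix a finite $Y\subseteq\mathcal C$, thresholds $0<\tau<\tau'$, and reals $0<m\le k$ and $\lambda>0$. Put $\gamma=1-\tau/\tau'$, and let $A,A'$ be independent random lists. With probability at least $1-e^{-\lambda}$, every $J\subseteq[k]$ with $|J|\le m$ and $\nu(Y\cup A_J,A,\tau)=0$ satisfies*
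$$\nu(Y\cup A_J,A',\tau')<v:=\frac{16\,(m\log(ek/m)+\lambda)}{\gamma^2\tau'k}.$$

*Proof.* We use Talagrand's convex distance inequality [13] in the following form. Let $\mathcal V,\mathcal W\subseteq[n]^k$. Suppose that for each $B'\in\mathcal W$ there is a nonzero $\phi\in\mathbb R_{\ge0}^k$ such that
$$\sum_{j:\,b_j\ne b_j'}\phi_j\ge t\|\phi\|_2\qquad\text{for all }B\in\mathcal V.$$
Then $\mathbb P[\mathcal V]\,\mathbb P[\mathcal W]\le e^{-t^2/4}$ under the uniform measure.

Fix $J$ and condition on $(a_j)_{j\in J}$. This fixes $Y'=Y\cup A_J$. Define
$$\mathcal V=\{B:\text{no member of }\mathcal B(Y',B,\tau)\text{ is disjoint from }J\},\qquad\mathcal W=\{B':\nu(Y',B',\tau')\ge v\}.$$
Membership in $\mathcal V$ depends only on the coordinates outside $J$. Hence the conditional probability that $J$ violates the lemma is at most $\mathbb P[\mathcal V]\,\mathbb P[\mathcal W]$.

Take $B'\in\mathcal W$ and an optimal packing $z$ for it. Put $\phi_j=\sum_{T\ni j}z_T\in[0,1]$ and $s=\sum_j\phi_j$. Then
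$$s=\sum_Tz_T|T|\ge v\tau'k\qquad\text{and}\qquad\|\phi\|_2\le\sqrt s.$$

Let $B\in\mathcal V$, and let $\Delta$ be the set of coordinates where $B$ and $B'$ differ. For each $T$ in the packing, the positions in $T\setminus(\Delta\cup J)$ carry the same agents in both lists. If there are any, those agents block $Y'$. Since $B\in\mathcal V$,
$$|T\setminus(\Delta\cup J)|<\tau k\le(1-\gamma)|T|.$$
Multiplying by $z_T$ and summing gives $\sum_{j\in\Delta\cup J}\phi_j\ge\gamma s$. The definition of $v$ ensures that $\gamma s\ge2m$, so
$$\sum_{j\in\Delta}\phi_j\ge\gamma s-m\ge\frac{\gamma s}{2}\ge\frac{\gamma\sqrt{v\tau'k}}{2}\,\|\phi\|_2.$$

Talagrand's inequality now yields
$$\mathbb P[\mathcal V]\,\mathbb P[\mathcal W]\le e^{-\gamma^2v\tau'k/16}=(ek/m)^{-m}e^{-\lambda}.$$
A union bound over the at most $(ek/m)^m$ choices of $J$ completes the proof. ∎

### 4.3 Removing the Last Objections

Once the blocking number is small, we can afford logarithmically many facilities per unit of it. This suffices to obtain a guarantee for the whole population.

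**Lemma 4.5** (Final Review). *Fix an unrestricted instance, a finite $Y\subseteq\mathcal C$, thresholds $0<\tau<\tau'<\tau''$, and $\lambda\ge1$. Put $\gamma=1-\tau/\tau'$. From a random list $A$, one can choose a random set $Z$ of at most $2\lambda\,\nu(Y,A,\tau)$ sites such that $Y\cup Z$ is in the $(2,\tau'')$-core of $[n]$, except with probability at most*
$$\frac{e^{-\gamma^2\tau'k/2}+e^{-\lambda}}{\tau''-\tau'}.$$

*Proof.* Write $\nu=\nu(Y,A,\tau)$. If $\nu=0$, take $Z=\emptyset$. Otherwise, linear programming duality gives nonnegative weights on $[k]$, of total $\nu$, under which every member of $\mathcal B(Y,A,\tau)$ has weight at least $1$. Draw $\lceil\lambda\nu\rceil\le2\lambda\nu$ positions independently in proportion to these weights, and let $Z$ be their locations.

For each agent $i$, consider the groups $T\subseteq[n]$ that contain $i$, have at least $\tau'n$ members, and block $Y$. If there is such a group, let $T_i$ be one that minimizes $\max_{j\in T}d(i,j)$. Call $i$ *bad* if $T_i$ exists and $Z$ contains the location of none of its members.

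The group $T_i$ does not depend on $A$. By (1), it occupies at least $\tau k$ positions of $A$, except with probability at most $e^{-\gamma^2\tau'k/2}$. When it does, those positions form a member of $\mathcal B(Y,A,\tau)$, so each draw hits them with probability at least $1/\nu$. Therefore
$$\mathbb P[i\text{ is bad}]\le e^{-\gamma^2\tau'k/2}+e^{-\lambda}.$$
By Markov's inequality, at most $(\tau''-\tau')n$ agents are bad, except with the stated probability.

In that event, suppose at least $\tau''n$ agents block $Y\cup Z$ using a site $y$. Removing the bad agents leaves a group $T$ of at least $\tau'n$ agents, which also blocks $Y$. Let $i\in T$ be farthest from $y$. Then $T_i$ exists, and since $i$ is not bad,
$$d(i,Z)\le\max_{j\in T_i}d(i,j)\le\max_{j\in T}d(i,j)\le2d(i,y).$$
This contradicts the assumption that $T$ blocks $Y\cup Z$ using $y$. ∎

*Proof of Theorem 4.1.* Put $L=\ell+1$ and $\tau_t=(1+t\epsilon/5)/L$ for $t=1,\dots,5$. Then $\tau_5=q_\epsilon$ and $1-\tau_t/\tau_{t+1}\ge\epsilon/10$. Define
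$$\lambda=\log\frac{12L}{\epsilon\delta},\qquad\kappa=\frac{\epsilon^2k}{1600L},\qquad\Lambda=\log\frac{ek}{L}.$$
Choose $k$ so that
$$\kappa\ge2\lambda\qquad\text{and}\qquad\kappa>60\Lambda^2/\epsilon.\tag{6}$$
The second condition holds once $k/L$ exceeds a sufficiently large constant times $\epsilon^{-3}\log^2(2/\epsilon)$. Hence $3k$ can be taken to have the size stated in the theorem.

Draw independent random lists $A^1,A^2,A^3$ of length $k$, and proceed as follows.

1. *Assembly.* Apply Lemma 4.3 to $(\emptyset,A^1,\tau_1)$, obtaining a set of sites $Y_1$.
2. *First jury.* Apply Lemma 4.3 to $(Y_1,A^2,\tau_2)$, and add the resulting sites to obtain $Y_2$.
3. *Second jury.* Apply Lemma 4.5 to $Y_2$ and $A^3$ with thresholds $\tau_3,\tau_4,\tau_5$, and add the resulting sites to obtain $Y_3$.

Return $Y_3$ if it has at most $\ell$ sites, and an arbitrary outcome otherwise.

*Fairness.* We have $(\epsilon/10)^2\tau_4k/2\ge8\kappa\ge\lambda$. By Lemma 4.5, $Y_3$ is in the $(2,q_\epsilon)$-core of $[n]$, except with probability at most $10Le^{-\lambda}/\epsilon$.

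*Number of facilities.* The assembly opens
$$|Y_1|\le1/\tau_1\le(1-\epsilon/6)L$$
facilities. For consecutive thresholds, the bound $v$ of Lemma 4.4 is at most $m\log(ek/m)/\kappa+1/2$. A blocking number is either $0$ or at least $1$. Thus any blocking number below $v$ is at most
$$\frac{2m\log(ek/m)}{\kappa}.\tag{7}$$

Apply Lemma 4.4 to $A^1,A^2$ with $Y=\emptyset$ and $m=L$. Except with probability at most $e^{-\lambda}$, the number of positions chosen by the first jury is at most
$$\nu(Y_1,A^2,\tau_2)\le m_2:=2L\Lambda/\kappa\le L.$$

Next, condition on $Y_1$ and apply Lemma 4.4 to $A^2,A^3$ with $Y=Y_1$ and $m=m_2$. Since $\kappa\le k/L$, we have $\log(ek/m_2)\le2\Lambda$. Except with a further probability of at most $e^{-\lambda}$, (7) gives
$$\nu(Y_2,A^3,\tau_3)\le8L\Lambda^2/\kappa^2.$$
As $2\lambda\le\kappa$, the second jury adds at most $8L\Lambda^2/\kappa$ facilities.

By (6), the two juries together add at most $10L\Lambda^2/\kappa<\epsilon L/6$ facilities. Hence $|Y_3|<L$, which means $|Y_3|\le\ell$. The total failure probability is at most $(2+10L/\epsilon)e^{-\lambda}\le\delta$. ∎

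### 4.4 Deliberation Without Review

The proof allows the assembly to choose any set satisfying the conclusion of Lemma 4.3. Without the juries, this freedom can be costly.

**Proposition 4.6** (Overfitting by a Single Panel). *Let $C$ be a sufficiently large constant, and let $C\ell\log\ell\le k\le\ell^2/8$. There is a tree metric with $\mathcal C=\mathcal X$ and a population for which the following holds with probability $1-o(1)$ as $\ell\to\infty$. Some outcome consisting of panel members' locations is in the $(2,1/\ell)$-core of the panel, but is outside the $(\rho,3/\ell)$-core of $[n]$ for every $\rho<4$.*

*Proof.* Take a center with $4\ell$ legs. Each leg has a near point at distance $1$ from the center and a far point at distance $3$. Spread a fraction $4/\ell$ of the population evenly over the near points, and the rest evenly over the far points.

By Chernoff bounds, the following hold with probability $1-o(1)$. Every far point has a panel member, every leg has fewer than $k/\ell$ panel members, and at most $\ell$ panel members are at near points. Choose $\ell$ legs, including all those whose near point has a panel member, and open their far points.

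Panel members at near points have cost $2$, and those at far points have cost at most $6$. Their distances to a site outside their own leg are at least $1$ and $3$, respectively. So every blocking group in the panel lies in one leg and is too small.

The near points of the other $3\ell$ legs hold a fraction $3/\ell$ of the population. These agents have cost $4$ and are at distance $1$ from the center. ∎

## 5 Extension to Euclidean Spaces

The barrier of Theorem 3.3(a) disappears in Euclidean space, even when the dimension is unbounded.

**Theorem 5.1** (Dimension-Free Panel Complexity). *Let $\mathcal X=\mathcal C=\mathbb R^t$ with the Euclidean distance. Let $\rho\ge1$ and $q,\epsilon,\gamma,\delta\in(0,1]$, and put $m=\ell\lceil1+2/\gamma^3\rceil$. Suppose that $k\ge3$ and*
$$k\ge\frac{18}{q\epsilon^2}\Big(m\log k+\log\frac1\delta\Big).$$
*Using only its members' locations, the panel can transform any outcome $Y$ into an outcome $Y'$ such that the following holds with probability at least $1-\delta$. Whenever $Y$ is in the $(\rho,q)$-core of the panel, $Y'$ is in the $((1+\gamma)\rho,(1+\epsilon)q)$-core of $[n]$.*

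*Proof.* We first give each facility a short description. Fix $y\in Y$. Start with $p$ at the panel location nearest to $y$, and let $r$ be its distance from $y$. While some panel location $a$ satisfies $\|a-p\|>(1+\gamma)\|a-y\|$, replace $p$ by $p+\frac{\gamma^2}{2}(a-p)$.

We claim that there are at most $2/\gamma^3$ steps. If $r=0$, there are none. Otherwise, assume inductively that $\|p-y\|\le r$, and write $D=\|a-p\|$ and $s=\|a-y\|\ge r$. From $(1+\gamma)s<D\le s+r$ we get $r\le D\le2r/\gamma$. The step length $h=\gamma^2D/2$ thus lies in $[\gamma^2r/2,\gamma r]$.

The direction $u=(a-p)/D$ satisfies $\langle y-p,u\rangle\ge D-s\ge\gamma r$. So the step decreases $\|p-y\|^2$ by at least $2h\gamma r-h^2\ge\gamma^3r^2/2$, which proves the claim.

Let $Y'$ consist of the final points. No panel member's cost has grown by a factor of more than $1+\gamma$. Hence, if $Y$ is in the $(\rho,q)$-core of the panel, $Y'$ is in its $((1+\gamma)\rho,q)$-core.

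Each point of $Y'$ is determined by the sequence of locations used to construct it. We can pad that sequence by repeating its first entry, and pad the outcome by repeating facilities. Therefore $Y'$ is a fixed function of a sequence of $m$ panel members.

Order the panel at random. Fix one of the $k^m$ sequences of positions, and condition on the agents in those positions. This fixes an outcome. If it is outside the claimed population core, fix a blocking group $T$ with $|T|\ge(1+\epsilon)qn$. The bound on $k$ gives $m\le\epsilon qk/4$, so the expected number of remaining positions occupied by $T$ is at least
$$\frac{(k-m)(|T|-m)}{n}\ge(1+\epsilon)qk-2m\ge(1+\epsilon/2)qk.$$
By (2), this outcome is in the panel's $((1+\gamma)\rho,q)$-core with probability at most $e^{-\epsilon^2qk/18}\le\delta k^{-m}$. A union bound over the sequences completes the proof. ∎

## 6 Conclusion and Open Problems

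We determined the best fairness factors that a panel can guarantee when its size does not depend on the metric space. They are $2$ when agents' locations are sites and $3$ in general. For small fixed slack, attaining either factor takes $\Theta(\log\ell)$ members per facility.

Three questions remain. First, our bounds for factor $2$ are not tight when $\epsilon$ is very small. At the exact threshold $1/\ell$, factor $3$ has panel complexity $\widetilde\Theta(\ell^3)$, while for factor $2$ we show only that it lies between $\widetilde\Omega(\ell^3)$ and $\widetilde O(\ell^4)$.

Second, the factor-$2$ procedure relies on Scarf's lemma, and we do not claim that it runs in time polynomial in $\ell$.

Third, we do not determine the optimal factor for arbitrary sites when the whole population is consulted. Our results show that it is strictly smaller than the optimal factor for sortition.
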